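\documentclass[preprintnumbers,amsmath,amssymb,prd]{revtex4}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Mode stability of Reissner-Nordstr\"om black holes to charged massive scalar perturbations in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Reissner-Nordstr\"om black hole amplifies charged scalar waves of frequency $0<\omega<q\Phi_{\text{H}}$. The known no-bomb theorems show that the field mass $\mu$ cannot trap the amplified waves. They do not cover the radiative window $\mu<\omega<q\Phi_{\text{H}}$, where an instability could set in without a bound state. The absence of resonances in this window has been an open problem even for massless fields in four dimensions. We prove that a charged scalar field on a Reissner-Nordstr\"om background has no exponentially growing mode and no real-frequency resonance. The result holds in every dimension $D\geq4$, for every black-hole charge up to and including the extremal one, and for every mass, charge and angular momentum of the field. The proof follows the radial current along paths in the complex radial plane. It also gives explicit bounds on the superradiant amplification factor; for non-extremal black holes with $D\geq5$ we find $Z\leq e^{(q\Phi_{\text{H}}-\omega)/T_{\text{H}}}-1$. Finally, we exclude radiating real-frequency resonances of charged massive scalar fields on all non-extremal Kerr-Newman black holes.
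\end{abstract}
\maketitle

\section{Introduction}

A spinning black hole amplifies co-rotating bosonic waves of low frequency \cite{Zel}. A massive field can stay bound to the hole while it is amplified, and the Kerr spacetime therefore supports exponentially growing scalar modes \cite{Kerr}.

A charged Reissner-Nordstr\"om (RN) black hole is also an amplifier. For a scalar field of charge $q$, the amplified frequencies are \cite{Bek}
\begin{equation}
0<\omega<\omega_c\equiv q\Phi_{\text{H}}\ ,
\end{equation}
where $\Phi_{\text{H}}$ is the electric potential of the horizon. One may ask whether this amplification can also feed an instability.

Hod \cite{Hod12,Hod15} showed that, for a field of mass $\mu$ and real frequencies in the range
\begin{equation}\label{bound}
0\leq\omega<\min\{\mu,\omega_c\}\ ,
\end{equation}
the effective potential of a four-dimensional RN black hole has no trapping well. The last remaining interval, $8/9<(Q/M)^2<1$, was treated in \cite{Hod15}; see also Huang and Mai \cite{HuangMai}. Huang extended the no-well result to all dimensions \cite{Huang}. Numerical searches have found no growing modes \cite{KZ}.

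These analytical results do not settle the stability problem, because they leave out the radiative window
\begin{equation}\label{window}
\mu<\omega<\omega_c\ .
\end{equation}
Here flux conservation allows a black hole to radiate steadily with no incident wave. A quasinormal frequency could cross into the upper half-plane through such a resonance. Superradiantly unstable quasinormal modes have indeed been found numerically for other asymptotically flat charged black holes \cite{MYL}, and growing charged modes exist on RN-de Sitter backgrounds \cite{BH}.

The strongest rigorous result we know of is due to Gajic \cite{Gajic}, who considered massless charged fields in four dimensions. He proved mode stability, together with integrated energy decay, when $0\leq1-|Q|/M\ll1$ or $|qQ|\ll1$. For the other parameters his estimates assume the absence of real-frequency resonances, which he states as an open problem (Remark 1.4 of \cite{Gajic}). As he explains, the transformation methods developed for Kerr \cite{Whiting} cover only part of the superradiant range.

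The main goal of this paper is to solve this problem, for all field masses and in all dimensions. With resonances defined as in Sec.~II, we prove the following.

\medskip\noindent{\bf Theorem 1.} {\it Consider an extremal or non-extremal RN black hole in $D\geq4$ dimensions. A scalar field of any charge $q$, mass $\mu\geq0$ and harmonic index $l$ has no resonance with $\im\omega\geq0$.}

\medskip\noindent{\bf Theorem 2.} {\it If the Hawking temperature $T_{\text{H}}$ is positive, the amplification factor $Z$ (reflected flux divided by incident flux, minus one) in the window (\ref{window}) obeys}
\begin{equation}\label{Zbound}
Z\leq e^{(\omega_c-\omega)/T_{\text{H}}}-1\quad(D\geq5)\ ;\qquad
Z\leq\frac{e^{(\omega_c-\omega)/T_{\text{H}}}-1}{1-e^{-\pi M\omega}}\quad(D=4)\ .
\end{equation}

\noindent{\bf Theorem 3.} {\it On a non-extremal Kerr-Newman black hole, a scalar field of any charge and mass has no resonance with real $\omega$ and $\omega^2>\mu^2$.}
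\medskip

Real-frequency mode stability of Kerr-Newman black holes was proved earlier for neutral massless scalars \cite{Civin} and for gravito-electromagnetic perturbations \cite{HintzKN}.

Several of our tools are classical. Continuation of black-hole wave equations around the horizons underlies the monodromy method \cite{Mono}. Integral identities along complex paths go back to Hille \cite{Hille}. The passage from real to growing modes by continuity in a parameter goes back to Hartle and Wilkins \cite{HW}; see also \cite{HintzKdS}. The new ingredient is a set of paths along which the current has a definite sign and which together cover the whole window (\ref{window}).

\section{Description of the system}

The $D$-dimensional RN black hole has the line element \cite{Noteunits}
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2_{D-2}\ ,\qquad
f=\Big(1-\frac1y\Big)\Big(1-\frac{y_-}{y}\Big)\ ,
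\end{equation}
where $y=(r/r_+)^{D-3}$ and $y_-=(r_-/r_+)^{D-3}\in(0,1]$. The electromagnetic potential is $A=-\Phi\,dt$ with $\Phi=\Phi_{\text{H}}/y$. For $D=4$ one has $r_\pm=M\pm\sqrt{M^2-Q^2}$ and $\Phi_{\text{H}}=Q/r_+$.

We choose the unit of length so that $r_+=D-3$, and write
\begin{equation}
p=\frac1{D-3}\ ,\qquad \Delta=(y-1)(y-y_-)\ ,\qquad b=1-y_-=4\pi T_{\text{H}}\ .
\end{equation}
Complex conjugation maps $(q,\omega)$ to $(-q,-\bar\omega)$, so we may assume $\omega_c\geq0$.

The field obeys $[(\nabla^\nu-iqA^\nu)(\nabla_\nu-iqA_\nu)-\mu^2]\Psi=0$. Setting $\Psi=e^{-i\omega t}Y_lR$, with $Y_l$ a spherical harmonic, gives
\begin{equation}\label{rad}
(\Delta R')'+WR=0\ ,\qquad W=\frac{h^2}{\Delta}-\mu^2y^{2p}-\lambda\ ,\qquad h=y^p(\omega y-\omega_c)\ .
\end{equation}
A prime denotes $d/dy$, and $\lambda=p^2l(l+D-3)\geq0$.

We need two other forms of (\ref{rad}). In terms of $u=y^{(1+p)/2}R$ and the tortoise coordinate $x\in\mathbb R$, where $dx=dr/f$, it reads
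\begin{equation}\label{tort}
u_{xx}+[(\omega-q\Phi)^2-V]u=0\ ,
\end{equation}
\begin{equation}\label{V}
V=f\Big[\mu^2+\frac{l(l+D-3)}{r^2}+\frac{(D-2)f_r}{2r}+\frac{(D-2)(D-4)f}{4r^2}\Big]>\mu^2f\geq\mu^2\Big(1-\frac1y\Big)^2\ .
\end{equation}
In terms of $\psi=\rho R$, where $\rho=(r^{D-2}f)^{1/2}$, it reads
\begin{equation}\label{normal}
\psi_{rr}+K\psi=0\ ,\qquad K=\frac{(\omega-q\Phi)^2-\mu^2f}{f^2}-\frac{l(l+D-3)}{r^2f}-\frac{\rho_{rr}}{\rho}\ .
\end{equation}
The function $K$ is rational in $r$ and has no poles in $|r|>r_+$. For large $|r|$,
\begin{equation}\label{Kexp}
K=k^2+\frac{\gamma}{y}-\frac{\Lambda}{r^2}+O\big(|y|^{-2}+|y|^{-1}|r|^{-2}\big)\ ,
\end{equation}
locally uniformly in the parameters, where
\begin{equation}\label{gamma}
k^2=\omega^2-\mu^2\ ,\quad \gamma=(1+y_-)(2\omega^2-\mu^2)-2\omega\omega_c\ ,\quad \Lambda=l(l+D-3)+\frac{(D-2)(D-4)}4\ .
\end{equation}

We use the following standard theorem \cite{Olver}. Let $F(z)=k^2+2k\nu/z+O(z^{-2})$ be holomorphic at $z=\infty$, with $k\neq0$. Then $w_{zz}+Fw=0$ has a solution with
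\begin{equation}\label{asym}
w=e^{ikz}z^{i\nu}[1+O(1/z)]\ ,\qquad w_z/w\to ik\ ,\qquad\text{uniformly in }0\leq\arg(kz)\leq\pi\ .
\end{equation}
Every independent solution grows exponentially along the interior rays of this sector. For Eq.~(\ref{normal}), $2k\nu=\gamma$ if $D=4$, and $\nu=0$ if $D\geq5$.

A {\it resonance} is a non-zero solution of (\ref{tort}) with the following boundary conditions. For $\im\omega>0$ we require $u\in L^2(dx)$. This includes both growing quasi-bound states and growing quasinormal modes. For real $\omega$ we require:
\begin{itemize}
\item At the horizon, $u\sim C_H\exp[-i\int(\omega-q\Phi)dx]$ if $\omega\neq\omega_c$, and $u$ is bounded if $\omega=\omega_c$.
\item At infinity, $u\sim C_\infty e^{ikr}r^{i\nu}$ with $k\omega>0$ if $\omega^2>\mu^2$, and $u$ is bounded if $\omega^2\leq\mu^2$.
\end{itemize}

\section{No real-frequency resonances}

In this section $\omega$ is real. The radial current
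\begin{equation}\label{J}
J=\Delta\im(\bar RR')\ ,\qquad J'=-\im W\,|R|^2\qquad(y\text{ real})
\end{equation}
is constant on every real interval where $W$ is real and regular. Outside the horizon it equals $\im(\bar uu_x)$.

\subsection{Reduction to the radiative window}

For a resonance, the wave conditions give $J=(\omega_c-\omega)|C_H|^2\neq0$ at the horizon and $J=k|C_\infty|^2\neq0$ at infinity.

At an end where boundedness is imposed instead, $J=0$. Indeed, the bracket in (\ref{tort}) has a non-positive limit there. If the limit is negative, $u$ and $u_x$ decay exponentially. If it is zero, then $u$ is bounded and $u_{xx}\to0$, so $u_x\to0$.

The two ends must therefore be of the same type. If both are of the bounded type, then $\omega=\omega_c\leq\mu$, and (\ref{V}) gives $U\equiv V-(\omega-q\Phi)^2>0$. Since $(|u|^2)_{xx}=2|u_x|^2+2U|u|^2$, the bounded function $|u|^2$ is convex on $\mathbb R$. It is thus constant, and the same identity gives $u=0$.

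If both ends are of the wave type, $k$ and $\omega_c-\omega$ have the same sign. This is the window (\ref{window}), which we assume for the rest of the section.

\subsection{The current behind the horizons}

From now on $R$ denotes the solution that is outgoing at infinity. We continue it through the upper half of the $y$-plane, using the principal branch of $y^{2p}$. Let $J_{\text{I}}$, $J_{\text{II}}$ and $J_{\text{III}}$ be its currents on $(1,\infty)$, $(y_-,1)$ and $(0,y_-)$. Note that $J_{\text{I}}>0$. We assume $b>0$ until Sec.~III\,E.

The Frobenius exponents at the outer and inner horizons are $\pm i\sigma_+$ and $\pm i\sigma_-$, where
\begin{equation}
\sigma_+=-\frac{h(1)}b=\frac{\omega_c-\omega}{4\pi T_{\text{H}}}>0\ ,\qquad \sigma_-=-\frac{h(y_-)}b>0\ .
\end{equation}
The ingoing solution is $R_H=(y-1)^{i\sigma_+}[1+O(y-1)]$. On $(1,\infty)$ write $R=\alpha R_H+\beta\bar R_H$. A resonance corresponds to $\beta=0$. Since $\bar\alpha R-\beta\bar R=(|\alpha|^2-|\beta|^2)R_H$, the amplification factor is given by
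\begin{equation}\label{Z}
1+Z=|\alpha/\beta|^2\ .
\end{equation}

As $y\to1$ along the ray $\arg(y-1)=\theta$, the cross terms drop out of the following imaginary part:
\begin{equation}\label{ray}
\im[(y-1)\bar RR']\to\sigma_+\big(|\alpha|^2e^{-2\sigma_+\theta}-|\beta|^2e^{2\sigma_+\theta}\big)\ .
\end{equation}
Taking $\theta=0$ and $\theta=\pi$ gives
\begin{equation}\label{J12}
J_{\text{I}}=b\sigma_+(|\alpha|^2-|\beta|^2)\ ,\qquad
J_{\text{II}}=b\sigma_+\big(|\alpha|^2e^{-2\pi\sigma_+}-|\beta|^2e^{2\pi\sigma_+}\big)\ .
\end{equation}
In particular,
\begin{equation}\label{crit}
J_{\text{II}}\leq0\quad\Longrightarrow\quad\beta\neq0\ \text{ and }\ Z\leq e^{4\pi\sigma_+}-1\ .
\end{equation}

Near the inner horizon, $R\simeq\alpha_-(y-y_-)^{i\sigma_-}+\beta_-(y-y_-)^{-i\sigma_-}$ and $\Delta\simeq-b(y-y_-)$. The same computation gives
\begin{equation}
J_{\text{II}}=b\sigma_-(|\beta_-|^2-|\alpha_-|^2)\ ,\qquad
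J_{\text{III}}=b\sigma_-\big(|\beta_-|^2e^{2\pi\sigma_-}-|\alpha_-|^2e^{-2\pi\sigma_-}\big)\ .
\end{equation}
Whatever the values of $\alpha_-$ and $\beta_-$, it follows that
\begin{equation}\label{J23}
J_{\text{III}}\geq e^{2\pi\sigma_-}J_{\text{II}}\ .
\end{equation}

\subsection{Five and more dimensions}

Here $0<p\leq1/2$. The coefficient $W$ is continuous at $y=0$ in the closed upper half-plane, and $\Delta(0)\neq0$. Hence $R$, $R'$ and $J$ are continuous there.

On the negative $y$-axis,
\begin{equation}
\im W=|y|^{2p}\sin(2\pi p)\Big[\frac{(\omega|y|+\omega_c)^2}{(|y|+1)(|y|+y_-)}-\mu^2\Big]\geq0\ ,
\end{equation}
because $\omega_c>\omega>\mu$ and $y_-\leq1$. By (\ref{J}), $J$ is non-increasing on this axis.

The negative $y$-axis is the ray $\arg r=\pi p\in(0,\pi/2]$. Along it $R$ decays exponentially, by (\ref{asym}). Thus $J(-\infty)=0$, and
\begin{equation}\label{J3neg}
J_{\text{III}}=J(0)\leq0\ .
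\end{equation}
Equations (\ref{J23}) and (\ref{crit}) now exclude a resonance and prove the first bound in (\ref{Zbound}).

\subsection{Four dimensions}

Now $y=r$ and $r_\pm=M\pm b/2$. We write the quadratic polynomial $h$ as
\begin{equation}\label{h}
h=\omega\Delta-\delta(r-M)-\epsilon\ ,\qquad\text{or}\qquad
\frac h\Delta=\omega-\frac{\sigma_+}{r-r_+}+\frac{\sigma_-}{r-r_-}\ ,
\end{equation}
where
\begin{equation}\label{delta}
\delta=\sigma_+-\sigma_-=qQ-2M\omega\ ,\qquad\epsilon=\tfrac12b(\sigma_++\sigma_-)\ .
\end{equation}
Equation (\ref{normal}) has $\psi=\Delta^{1/2}R$ and
\begin{equation}\label{K4}
K=\frac{h^2+b^2/4}{\Delta^2}-\frac{\mu^2r^2+\lambda}{\Delta}\ ,\qquad k\nu=-\omega\delta-M\mu^2\ .
\end{equation}
The current is now conserved on all of $(-\infty,r_-)$. Evaluating it from (\ref{asym}) at $\arg r=0$ and $\arg r=\pi$ gives
\begin{equation}\label{J13}
J_{\text{III}}=e^{-2\pi\nu}J_{\text{I}}\ .
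\end{equation}

This is positive, so (\ref{J3neg}) fails and other paths are needed. We treat three cases. For later use, we note that they rely only on the form (\ref{h}), on $\lambda$ being real, and on the inequalities $\omega>\mu$ and $\sigma_+>0$.

\medskip
Case (A): $\delta\geq0$ and $\lambda+2\sigma_-\delta\geq0$.

We use the ray $r=r_++is$, $s>0$. The partial fractions of (\ref{K4}) are
\begin{equation}
K=k^2+\sum_\pm\Big[\frac{\sigma_\pm^2+1/4}{(r-r_\pm)^2}+\frac{a_\pm}{r-r_\pm}\Big]\ ,
\end{equation}
\begin{equation}
-ba_+=2b\omega\sigma_++2\sigma_+\sigma_-+\mu^2r_+^2+\lambda+\tfrac12\ ,\qquad a_++a_-=2k\nu\ .
\end{equation}
Put $\xi=s^2/(s^2+b^2)\in(0,1)$. On the ray,
\[
bs\im K=-ba_+(1-\xi)-2bk\nu\xi-(2\sigma_-^2+\tfrac12)\xi(1-\xi)\ .
\]
Substituting for $a_+$ and $k\nu$, we obtain
\begin{equation}
bs\im K=(1-\xi)\Big[2b\omega\sigma_++\mu^2r_+^2+\lambda+2\sigma_-\delta+\big(2\sigma_-^2+\tfrac12\big)(1-\xi)\Big]+2b(\omega\delta+M\mu^2)\xi>0\ .
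\end{equation}

Since $\psi_{ss}=K\psi$, the function $\im(\bar\psi\psi_s)$ has derivative $\im K\,|\psi|^2\geq0$. It tends to zero as $s\to\infty$, so its limit at $s=0$ is non-positive. By (\ref{ray}) with $\theta=\pi/2$, that limit is $b\sigma_+(|\alpha|^2e^{-\pi\sigma_+}-|\beta|^2e^{\pi\sigma_+})$. Hence
\begin{equation}\label{ZA}
\beta\neq0\ ,\qquad Z\leq e^{2\pi\sigma_+}-1\ .
\end{equation}

\medskip
Case (B): $B\geq0$, where
\begin{equation}\label{B}
B\equiv\tfrac14\omega^2b^2+2\omega\epsilon+\mu^2M^2+\lambda-\delta^2\ .
\end{equation}

We use the ray $r=M+is$, $s\geq0$, which starts midway between the horizons. On it $\Delta=-X$ with $X=s^2+b^2/4$, and $h=-(\omega X+\epsilon)-i\delta s$. Equation (\ref{rad}) becomes $(XR_s)_s=(h^2/X+\mu^2r^2+\lambda)R$. Therefore
\begin{equation}\label{idB}
\frac d{ds}\re(X\bar RR_s)=X|R_s|^2+G|R|^2\ ,\qquad
G=\frac{(\omega X+\epsilon)^2-\delta^2s^2}{X}+\mu^2(M^2-s^2)+\lambda\ .
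\end{equation}
Dropping $\epsilon^2/X$ and using $s^2\leq X$ gives $G\geq k^2s^2+B\geq0$.

The function $\re(X\bar RR_s)$ is thus non-decreasing, and it tends to zero as $s\to\infty$. At $s=0$ it equals $-X\im(\bar RR')=J_{\text{II}}$. Hence $J_{\text{II}}\leq0$, and (\ref{crit}) applies.

\medskip
Case (C): $\delta<-M\mu$.

Here $\nu>0$ by (\ref{K4}), and $\sigma_-=\sigma_+-\delta>0$. Equations (\ref{J23}) and (\ref{J13}) give $J_{\text{II}}\leq e^{-2\pi(\sigma_+-\delta)}J_{\text{I}}$. Substituting (\ref{J12}), we find
\begin{equation}
(1-e^{2\pi\delta})(|\alpha|^2-|\beta|^2)\leq(e^{4\pi\sigma_+}-1)|\beta|^2\ .
\end{equation}
The left side is positive, so
\begin{equation}\label{ZC}
\beta\neq0\ ,\qquad Z\leq\frac{e^{4\pi\sigma_+}-1}{1-e^{2\pi\delta}}\ .
\end{equation}

\medskip
These cases cover the window (\ref{window}). For an RN black hole we have $\sigma_\pm>0$, $\lambda\geq0$ and $\epsilon=M\delta+\omega Q^2>0$. Put $\delta_0=M\max\{\mu,\omega/2\}$.
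\begin{itemize}
\item If $\delta\geq0$, Case (A) applies.
\item If $-\delta_0\leq\delta<0$, Case (B) applies. For $|\delta|\leq M\mu$ use $B\geq\mu^2M^2-\delta^2$. For $|\delta|\leq M\omega/2$ use $B\geq\frac14\omega^2b^2+\omega\epsilon-\delta^2=M^2\omega^2+M\omega\delta-\delta^2>0$.
\item If $\delta<-\delta_0$, Case (C) applies, with $1-e^{2\pi\delta}>1-e^{-\pi M\omega}$.
\end{itemize}
Thus there is no resonance, and (\ref{crit}), (\ref{ZA}) and (\ref{ZC}) give the second bound in (\ref{Zbound}). This completes the proof of Theorem 2.

\subsection{Extremal black holes}

Let $y_-=1$, and suppose that $R$ is a resonance. The map $z=-1/(y-1)$ preserves the upper half-plane and turns (\ref{rad}) into $R_{zz}+\Delta W\,R=0$, where
\[
\Delta W=(\omega_c-\omega)^2+\frac{2(\omega_c-\omega)h'(1)}{z}+O(z^{-2})\ .
\]
By (\ref{asym}), the ingoing condition implies
\begin{equation}\label{ext}
R\sim C\,e^{i(\omega_c-\omega)z}z^{ih'(1)}\qquad(0\leq\arg z\leq\pi)\ .
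\end{equation}
The exterior region lies at $\arg z=\pi$, and the region $0<y<1$ at $\arg z=0$. Since $J=\im(\bar RR_z)$, we get
\begin{equation}\label{Jext}
J_{\text{III}}=e^{2\pi h'(1)}J_{\text{I}}>0\ .
\end{equation}
For $D\geq5$ this contradicts (\ref{J3neg}), whose proof did not use $b>0$.

For $D=4$, the first form in (\ref{h}) remains valid, with $\delta=qQ-2M\omega=-h'(1)$ and $\epsilon=-h(1)>0$. Equations (\ref{K4}) and (\ref{J13}) also remain valid. Comparing (\ref{J13}) with (\ref{Jext}) gives $\nu=\delta$, that is,
\begin{equation}
\delta=-\frac{M\mu^2}{\omega+k}\in[-M\mu,0]\ .
\end{equation}
Hence $B\geq0$. On the ray $r=M+is$, the solution decays exponentially as $s\to\infty$. By (\ref{ext}) it also decays like $e^{-\epsilon/s}$ as $s\to0$. Integrating (\ref{idB}) gives $\int_0^\infty X|R_s|^2ds=0$, so $R=0$, a contradiction.

We have therefore excluded all real-frequency resonances.

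\section{No exponentially growing resonances}

We now show that a growing resonance would force a real one to exist at some other value of the parameters. The threshold $\omega=\mu$ needs care, because the asymptotic form (\ref{asym}) is not uniform there. Throughout, $D$ and $l$ are fixed.

\subsection{The location of growing frequencies}

Let $u\in L^2$ solve (\ref{tort}) with $\omega=\omega_R+i\omega_I$ and $\omega_I>0$. The coefficients are bounded, so $u\in H^2$. Normalize $\int|u|^2dx=1$, and let $\langle\cdot\rangle$ denote the average with weight $|u|^2$.

Multiply (\ref{tort}) by $\bar u$ and integrate. The imaginary and real parts give
\begin{equation}
\omega_R=\langle q\Phi\rangle\ ,\qquad
\omega_I^2+\int|u_x|^2dx+\langle V\rangle=\langle(q\Phi-\omega_R)^2\rangle\ .
\end{equation}
The last expression is a variance, so it is at most $\langle(q\Phi-\omega_c)^2\rangle\leq\omega_c^2\langle f\rangle$. With (\ref{V}), this yields
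\begin{equation}\label{box}
\omega_c>\mu\ ,\qquad0<\omega_R<\omega_c\ ,\qquad\omega_I<\omega_c\ .
\end{equation}

\subsection{The persistence of growing resonances}

Consider the operator
\[
{\cal L}(\omega)=-\partial_x^2+V-(\omega-q\Phi)^2:H^2(\mathbb R)\to L^2(\mathbb R)\ ,\qquad\im\omega>0\ .
\]
Its potential tends to $-(\omega-\omega_c)^2$ and to $\mu^2-\omega^2$ at the two ends. Neither limit lies in $(-\infty,0]$, so both limiting operators are invertible, and ${\cal L}(\omega)$ is Fredholm. Its cokernel is the complex conjugate of its kernel. It is therefore invertible unless $\omega$ is a resonant frequency. By (\ref{box}) and the analytic Fredholm theorem, these frequencies are isolated.

Fix $x=0$ at $y=2$. Then $1/r$ is monotone in $x$, depends continuously on $y_-\in(0,1]$ at each $x$, and has limits at $x=\pm\infty$ that do not depend on $y_-$. It is thus continuous in $y_-$ in the supremum norm. Since $V$ and $q\Phi$ are polynomials in $1/r$, the operator ${\cal L}$ is norm-continuous in $(\omega,\omega_c,\mu,y_-)$. This includes the values $\mu=0$ and $y_-=1$.

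It follows that {\it the set of parameters $(\omega_c,\mu,y_-)$ admitting a growing resonance is relatively open}. To see this, surround a growing frequency $\omega_0$ by a small circle on which ${\cal L}$ is invertible. For all nearby parameters, $\|{\cal L}^{-1}\|\leq C$ on the circle. If such parameters had no resonance inside the circle, the maximum principle would give $\|{\cal L}(\omega_0)^{-1}\|\leq C$ for them. Once they are close enough, a Neumann series would then invert ${\cal L}(\omega_0)$ at the original parameters, which is impossible.

\subsection{The onset of an instability}

Suppose that a growing resonance exists. By openness we may assume $\mu>0$ and $y_-<1$. Keep these two parameters fixed, and let $c_*$ be the infimum of the values of $\omega_c$ that admit a growing resonance. By (\ref{box}), $c_*\geq\mu>0$. By openness, there is no growing resonance at $\omega_c=c_*$.

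Choose growing resonances with $\omega_c=c_j\to c_*$ and frequencies $\omega_j$. By (\ref{box}), a subsequence has $\omega_j\to\omega_*$. A norm limit of non-invertible operators is not invertible, so $\omega_*$ cannot lie in the open upper half-plane. Hence $\omega_*\in[0,c_*]$.

Normalize the resonances by
\[
R_j=(y-1)^{i(c_j-\omega_j)/b}[1+O(y-1)]\ .
\]
The exponents have non-negative real part, so these Frobenius solutions converge to a non-zero solution $R_*$ that obeys the horizon condition at $\omega_*$. The corresponding functions $\psi_j$ converge to $\psi_*$ locally uniformly in the region $|r|>r_+$, $0\leq\arg r\leq\pi/2$. It remains to check the boundary condition at infinity.

By (\ref{box}), $\im k_j^2>0$, so we may take $k_j$ in the open first quadrant. By (\ref{asym}), $\psi_j$ then decays along every ray $r=se^{i\theta}$ with $0\leq\theta\leq\pi/2$. On such a ray,
\begin{equation}\label{convex}
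\partial_s^2|\psi_j|^2=2|\partial_s\psi_j|^2+2\re(-e^{2i\theta}K_j)|\psi_j|^2\ .
\end{equation}
Suppose that $\re(-e^{2i\theta}K_j)\geq0$ for $s\geq s_0$ and all large $j$, with $s_0$ independent of $j$. Then $|\psi_j|^2$ is convex and tends to zero, so it never exceeds its value at $s_0$. In the limit, $\psi_*$ is bounded on the ray. We now choose $\theta$ using (\ref{Kexp}).

\medskip
Case (i): $\omega_*<\mu$. Take $\theta=0$. The sign condition holds because $k_*^2<0$. Hence $\psi_*$, and with it $u_*$, is bounded at real infinity.

\medskip
Case (ii): $\omega_*>\mu$. Take $\theta=\pi/2$. The sign condition holds because $k_*^2>0$. Hence $\psi_*$ is bounded along the imaginary axis, and so it is a multiple of the outgoing solution (\ref{asym}).

\medskip
Case (iii): $\omega_*=\mu$. Take $\theta=\pi/4$. By (\ref{gamma}),
\[
\gamma_j\to\gamma_*=\mu[(1+y_-)\mu-2c_*]<0\ .
\]
On the ray,
\begin{equation}
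\re(-iK_j)=\im k_j^2+\frac{\re\big(-\gamma_je^{i(5-D)\pi/4}\big)}{|y|}+\frac\Lambda{s^2}+O\big(|y|^{-2}+|y|^{-1}s^{-2}\big)\ .
\end{equation}
The first term is positive and the third is non-negative. For $D=4,5$ the second term is positive and dominates the remainder. For $D\geq6$ we have $\Lambda>0$, and the third term dominates both the second term and the remainder. So the sign condition holds, and $\psi_*$ is bounded on the ray.

The limiting equation has $k=0$. For $D=4$ its solutions behave as $r^{1/4}\exp(\pm2\sqrt{|\gamma_*|r})$ in the sector $0\leq\arg r\leq\pi/4$, by (\ref{asym}) in the variable $\sqrt r$. For $D\geq5$, infinity is a regular singular point, and the solutions behave as $r^{1/2\pm\eta}$ with $\eta>1/2$. In both cases, a solution that is bounded on the ray also decays on the real axis. Thus $u_*$ is bounded at infinity.

\medskip
In every case $R_*$ is a real-frequency resonance, contrary to Sec.~III. This completes the proof of Theorem 1.

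\section{No radiating real-frequency resonances of Kerr-Newman black holes}

For a Kerr-Newman black hole with $a^2+Q^2<M^2$, the separated radial equation is $(\Delta R')'+(h^2/\Delta-\mu^2r^2-\lambda)R=0$, with
\begin{equation}
\Delta=r^2-2Mr+a^2+Q^2\ ,\qquad h=\omega(r^2+a^2)-am-qQr\ .
\end{equation}
Here $m$ is the azimuthal index, and $\lambda$ is an eigenvalue of
\begin{equation}
-\frac1{\sin\vartheta}\partial_\vartheta\sin\vartheta\,\partial_\vartheta+\Big(a\omega\sin\vartheta-\frac m{\sin\vartheta}\Big)^2+a^2\mu^2\cos^2\vartheta\ .
\end{equation}
For real $\omega$ it follows that
\begin{equation}\label{lam}
\lambda\geq\max\{0,\ m^2-2am\omega\}\ .
\end{equation}
Equations (\ref{h})--(\ref{K4}) hold with $b=r_+-r_-$, $\sigma_\pm=-h(r_\pm)/b$ and $\epsilon=M\delta+\omega Q^2+am$.

A resonance is a solution that is outgoing at infinity and behaves as $(r-r_+)^{i\sigma_+}$ at the horizon. By the symmetry $(\omega,m,q)\to(-\omega,-m,-q)$ we may assume $\omega>\mu$. Conservation of $J$ then requires $\sigma_+>0$. It suffices to show that one of Cases (A)--(C) applies.

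If $\sigma_-\geq0$, then $\epsilon>0$. Case (A) applies for $\delta\geq0$, Case (B) for $-M\mu\leq\delta<0$, and Case (C) for $\delta<-M\mu$.

If $\sigma_-<0$, then $\delta>0$, and $h$ has roots $r_1$ and $r_2$ with $r_-<r_1<r_+<r_2$. Put
\[
P=r_1r_2=a^2-am/\omega\ ,\qquad g=r_+r_-=a^2+Q^2\ .
\]
Since $P>g\geq a^2$, we have $am<0$. Moreover $\delta=\omega(r_1+r_2-r_+-r_-)$, so
\begin{equation}\label{Pg}
\omega(P-g)=\omega[r_1(r_2-r_+)+r_+(r_1-r_-)]\geq\delta r_1\ .
\end{equation}

Suppose first that $r_1\geq M$. Since $g\leq M^2$, we have $|m|=\omega(P-a^2)/|a|\geq\delta r_1/\sqrt g\geq\delta$. By (\ref{B}) and (\ref{lam}),
\[
B\geq2\omega(M\delta+\omega Q^2)+m^2-\delta^2\geq0\ ,
\]
and Case (B) applies.

Suppose next that $r_1<M$. Write $r_1=(1-\tau)r_-+\tau r_+$ with $0<\tau<1/2$. Then $r_1^2\geq4\tau(1-\tau)g\geq2\tau g$, and $|\sigma_-|=\omega\tau(r_2-r_-)\leq\omega\tau r_2$. By (\ref{lam}) and (\ref{Pg}),
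\begin{equation}
\lambda\geq\omega^2\Big(\frac{P^2}{a^2}-a^2\Big)\geq\frac{\omega^2(P-g)(P+g)}{g}\geq\frac{\delta\,\omega\, r_1^2r_2}g\geq2|\sigma_-|\delta\ ,
\end{equation}
and Case (A) applies. This proves Theorem 3.

\section{Summary}

We have proved that charged scalar fields on RN black holes have no resonances in the closed upper half of the frequency plane. There is no restriction on the dimension $D\geq4$, on the black-hole charge, or on the mass, charge and angular momentum of the field.

The earlier no-bomb theorems \cite{Hod12,Hod15,HuangMai,Huang} concern real frequencies in the range (\ref{bound}). Theorem 1 also covers the radiative window (\ref{window}) and all frequencies with $\im\omega>0$. Its massless four-dimensional case answers the question left open in \cite{Gajic}.

For non-extremal black holes the result is quantitative. In the window (\ref{window}), the Wronskian of the unit-amplitude ingoing and outgoing solutions of (\ref{tort}) satisfies $|{\cal W}|^2=4k(\omega_c-\omega)/Z$. Theorem 2 thus bounds it from below, uniformly in $l$. We do not claim that the bounds (\ref{Zbound}) are sharp; numerical values of $Z$ for $D=4$ are reviewed in \cite{BCP}.

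Mode stability does not exclude growth that is slower than exponential, such as the instabilities studied in \cite{Gajic2}. For rotating black holes we have treated only real frequencies with $\omega^2>\mu^2$. Theorem 3 is therefore consistent with the known instability of massive fields \cite{Kerr}, which sets in at $\omega^2<\mu^2$.

\begin{thebibliography}{99}
\bibitem{Noteunits} We set $G=c=\hbar=1$. The subscripts $r$, $x$, $s$ and $z$ denote derivatives.
\end{thebibliography}

\end{document}
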